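\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setenumerate{label=\upshape{(\roman*)},leftmargin=*}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{p}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
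\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\Pic}{{\mathcal{P}\mathrm{ic}}}
\newcommand{\Vect}{{\mathcal{V}\mathrm{ect}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Bass}{\mathrm{Bass}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pbf}{\mathrm{pbf}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname*{colim}}

\title{Universality of $K$-theory without descent, with twists, and in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

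\begin{document}


\begin{abstract}
We prove that Quillen $K$-theory is the universal presheaf of spectra with an action of the Picard stack that satisfies the projective bundle formula.
This removes the descent hypothesis from a theorem of Annala and Iwasa.
The same holds for $K$-theory twisted by Azumaya algebras.
We also identify the free theory on a smooth scheme with the $K$-theory of correspondences, up to localization, and deduce a characterization of the cohomology theories that extend to additive invariants of categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The splitting principle says that, for cohomological purposes, a vector bundle may be treated as a sum of line bundles.
We show that its usual source, the projective bundle formula, is enough to determine higher algebraic $K$-theory as a spectrum, with no gluing axiom.
We then show that, once an excision axiom is added, it forces a cohomology theory to depend only on the category of perfect complexes.

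\subsection{Universality without descent}

Let $\Pic$ be the Picard stack.
Annala and Iwasa proved that non-connective $K$-theory is the universal \emph{Zariski sheaf} of $\Sph[\Pic]$-modules on smooth schemes that satisfies the projective bundle formula \cite[Theorem 5.3.3]{AI}.
Their proof uses descent for the Bass delooping, for the Whitney formula, and for the description of $K$-theory as a plus construction.

Let $\Cc$ be any small full subcategory of the $\infty$-category of quasi-compact derived schemes over a base $S$ that is closed under forming projective bundles.
We say that an $\Sph[\Pic]$-module $E$ in $\PSh(\Cc;\Sp)$ \emph{satisfies the projective bundle formula} if
\[
	\sum_{i=0}^{n-1}[\Oc(-i)]\colon\bigoplus_{i=0}^{n-1}E(X)\to E(\PP(V))
\]
is an equivalence for every $X\in\Cc$ and every vector bundle $V$ of rank $n\ge1$ on $X$.
For Zariski sheaves on smooth schemes this is equivalent to the condition in \cite{AI}.
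Let $L_\pbf$ be the localization onto such modules, and let $K$ be the connective $K$-theory of the exact $\infty$-category of vector bundles.

\begin{theorem}\label{thm1}
The unit of $K$ induces an equivalence of presheaves of $\Einf$-rings on $\Cc$
\[
	L_\pbf\Sph[\Pic]\xrightarrow{\sim}K.
\]
\end{theorem}

The theorem of Annala and Iwasa follows quickly (Corollary \ref{cor:AI}), and it is not used in the proof.
The category $\Cc$ need not contain any non-trivial open covering.
It may consist of the smooth projective varieties over a field, or only of the towers of projective bundles over $S$ (Corollary \ref{cor:tower}).
Additive inverses need not be assumed either (Corollary \ref{cor:monoid}).
On the other hand, the theorem fails if the formula is imposed only for direct sums of bundles of bounded rank, and in particular if it is imposed only for trivial bundles (Proposition \ref{prop:sharp}).

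The idea of the proof is to filter direct sum $K$-theory by rank, so that the first step is $\Sph[\Pic]$.
A cohomology class on the $n$-th layer is a function $f(\Lb_1,\dotsc,\Lb_n)$ of line bundles which is homogeneous of degree one.
The projective line provides logarithmic derivatives $\partial_k$, and Euler's identity $f=\sum_k\partial_kf$ contracts the layer when $n\ge2$.

\subsection{Twisted $K$-theory}

An $\Sph[\Pic]$-module is the same thing as a presheaf on pairs $(X,\alpha)$, where $\alpha$ is a trivializable $\mathbb{G}_m$-gerbe on $X$.
One can allow $\alpha$ to be the gerbe of any Azumaya algebra.
The projective bundle formula then becomes the formula that Quillen proved for Severi--Brauer schemes (Definition \ref{def:pbf}).

\begin{theorem}\label{thm2}
Suppose that $\Cc$ is closed under forming Severi--Brauer schemes.
Then twisted $K$-theory $(X,\alpha)\mapsto K(X,\alpha)$ is the localization, with respect to the Severi--Brauer formula, of the suspension spectrum of the presheaf of twisted line bundles.
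\end{theorem}

Note that, before localization, this presheaf vanishes at every non-trivial Brauer class.

\subsection{Free modules and additive invariants}

Theorem \ref{thm1} describes the free theory on a point.
To describe the free theory on a scheme $X$, put
\[
	K^X(Y):=K(\Fun_S(\Perf(X),\Perf(Y))),
\]
where $\Fun_S$ denotes exact $\Perf(S)$-linear functors.
For example, $K^S=K$, and $K^{\A^1}$ is the $K$-theory of endomorphisms.
By an \emph{additive invariant} we mean a functor from small idempotent complete stable $\Perf(S)$-linear $\infty$-categories to spectra that carries semiorthogonal decompositions to direct sums.
Unlike in \cite{BGT}, it is not required to preserve filtered colimits.

\begin{theorem}\label{thm3}
Let $S$ be a noetherian affine scheme of finite dimension, and let $E$ be an $\Sph[\Pic]$-module on $\Cc$ that satisfies the projective bundle formula.
Assume one of the following.
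\begin{enumerate}[label=\upshape{(\alph*)}]
\item $\Cc$ consists of the smooth projective $S$-schemes, and $E$ carries blowup squares of closed immersions in $\Cc$ to cartesian squares.
\item $\Cc$ consists of the smooth quasi-projective $S$-schemes, and $E$ is a Nisnevich sheaf.
\end{enumerate}
Then, for every $X\in\Cc$, evaluation at the identity functor gives an equivalence
\[
	\map_{\Sph[\Pic]}(K^X,E)\xrightarrow{\sim}E(X).
\]
Consequently, $E$ is the restriction of an additive invariant.
\end{theorem}

Conversely, additive invariants satisfy the projective bundle formula and the blowup formula \cite{Kh}.
So Theorem \ref{thm3} characterizes their restrictions, among all presheaves in case (a) and among Nisnevich sheaves in case (b).
No resolution of singularities is used and no prime is inverted.
In case (a), $K^X=K(X\times-)$ satisfies the hypotheses on $E$, so it is itself the free theory on $X$.
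In case (b), the free theory is the localization of $K^X$, which we do not compute.

\subsection{Earlier work}

The prototype is Snaith's theorem \cite{Sn}, whose $\A^1$-invariant form is due to Gepner--Snaith \cite{GS} and Spitzweck--{\O}stv{\ae}r \cite{SO}.
Schwede \cite{Sch} recently proved a global equivariant version in topology.
There, as in Proposition \ref{prop:sharp}, all ranks are needed.
For twisted $K$-theory in $\A^1$-homotopy theory, see \cite{ENY}.
When $E$ is a Nisnevich sheaf and $X$ is projective, the equivalence in Theorem \ref{thm3} can also be obtained from \cite{AI} and Atiyah duality \cite{AHI2}.
The new cases are (a), and (b) for non-proper $X$.

Several tools are borrowed.
Our filtration is the modification by Arone and Lesh \cite{AL} of Rognes' rank filtration \cite{Ro}.
Killing stable derived functors by factoring through a diagonal goes back to Dold and Puppe \cite{DP}.
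Extensions are split over $\PP^1$ as in \cite{AI0}.
The arguments in \S\ref{Blo} adapt Tang's construction of Gysin maps \cite{Ta}.
Zhang \cite[Theorem 18.3]{Zh} has shown, for sheaves with framed transfers, that a projective bundle formula forces additive inverses.

\subsection{Organization of the paper}

Section \ref{PBF} sets up twisted presheaves and derives the Whitney formula.
Section \ref{Ran} treats the rank filtration.
Theorems \ref{thm1} and \ref{thm2} are proved together in Section \ref{Uni}, and Theorem \ref{thm3} in Section \ref{Fre}.

\section{Twisted presheaves and the projective bundle formula}\label{PBF}

We introduce a framework in which Theorems \ref{thm1} and \ref{thm2} are a single statement.
The main result of the section is the Whitney formula (Proposition \ref{prop:Whi}).
Its usual proof relies on Mayer--Vietoris sequences.
Without them, even the relation $(1-[\Oc(-1)])^2=0$ on $\PP^1$ needs an argument.

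\subsection{Conventions}

\begin{p}[Twist]
For a derived scheme $X$, let $\Br(X)$ be the $\Einf$-group of \'etale $\Pic$-torsors on $X$.
Each $\alpha\in\Br(X)$ determines an exact $\infty$-category of $\alpha$-twisted vector bundles, whose exact sequences are the cofiber sequences.
Twists add under tensor product, and an $\alpha$-twisted line bundle amounts to a path from $0$ to $\alpha$.
Let $\B\subset\Br$ be one of the following presheaves of subgroups.
\begin{itemize}[label={---},leftmargin=*]
\item \emph{Untwisted case}: $\B(X)=B\Pic(X)$ is the component of $0$.
\item \emph{Twisted case}: $\B(X)$ consists of the $\alpha$ that admit a twisted bundle of constant positive rank.
\end{itemize}
\end{p}

\begin{p}[Projective bundle]
For a $\gamma$-twisted bundle $V$ of constant rank $n\ge1$ on $X$, let $\PP(V)\to X$ classify the $\gamma$-twisted line subbundles of $V$, and let $\ell$ be the universal one.
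We write $F(k):=F\otimes\ell^{-k}$.
We fix a small full subcategory $\Cc$ of quasi-compact derived $S$-schemes that contains $\PP(V)$ whenever $X\in\Cc$ and $\gamma\in\B(X)$.
\end{p}

\begin{p}[Twisted presheaf]
Put $\M:=\PSh(\Cc_{/\B};\Sp)$, and write $\map$ for mapping spectra.
A presheaf of anima $Y$ on $\Cc$ with a twist $\alpha\colon Y\to\B$ is the same as a presheaf on $\Cc_{/\B}$.
We write $\Sph[Y,\alpha]\in\M$ for its suspension spectrum, and $E(Y,\alpha):=\map(\Sph[Y,\alpha],E)$.
The group structure of $\B$ makes $\M$ presentably symmetric monoidal, with
\[
	\Sph[Y,\alpha]\otimes\Sph[Y',\alpha']=\Sph[Y\times Y',\alpha+\alpha'].
\]
We abbreviate $F\otimes\Sph[Y,0]$ to $F\otimes Y_+$.
The value of the unit $\Sph[*,0]$ at $(X,\alpha)$ is the suspension spectrum of the anima of $\alpha$-twisted line bundles, so we denote the unit by $\Sph[\Pic]$.
In the untwisted case, $\M$ is the $\infty$-category of $\Sph[\Pic]$-modules in $\PSh(\Cc;\Sp)$.
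A $\gamma$-twisted line bundle $\Lb$ on $Y$ induces an equivalence $E(Y,\alpha)\to E(Y,\alpha+\gamma)$, which we write as multiplication by $\Lb$.
\end{p}

\subsection{The projective bundle formula}

\begin{definition}\label{def:pbf}
An object $E\in\M$ \emph{satisfies the projective bundle formula}, or is \emph{pbf-local}, if
\begin{equation}\label{eq:pbf}
	\sum_{i=0}^{n-1}\ell^i\colon\bigoplus_{i=0}^{n-1}E(X,\alpha-i\gamma)\to E(\PP(V),\alpha)
\end{equation}
is an equivalence for all $X\in\Cc$, all $\alpha,\gamma\in\B(X)$, and all $\gamma$-twisted bundles $V$ of constant rank $n\ge1$.
Let $L=L_\pbf$ be the localization onto these objects.
\end{definition}

\begin{lemma}\label{lem:mon}
If $E$ is pbf-local, then \eqref{eq:pbf} is an equivalence for every presheaf of anima $X$.
The localization $L$ is symmetric monoidal.
\end{lemma}
\begin{proof}
Write $X$ as a colimit of representables.
Colimits of presheaves are universal, so both sides of \eqref{eq:pbf} turn this colimit into a limit.
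This gives the first claim.
Tensoring the map that corepresents \eqref{eq:pbf} with $\Sph[X',\alpha']$ gives the map of the same kind over $X\times X'$, and the second claim follows.
\end{proof}

In particular, $R:=L\Sph[\Pic]$ is an $\Einf$-algebra, and every pbf-local object is an $R$-module.

\begin{lemma}\label{lem:hom}
Let $F\in\M$.
\begin{enumerate}
\item The maps $F\to F\otimes\PP^1_+$ given by the points $0$ and $1$ become homotopic after applying $L$.
\item The map $1-\ell\colon F\otimes\PP^1_+\to F$ admits a section after applying $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mon}, $(1,\ell)\colon F\otimes\PP^1_+\to F\oplus F$ is an $L$-equivalence, which gives (ii).
Its composite with either map in (i) is the diagonal.
\end{proof}

\begin{construction}\label{cons:spl}
Let $V'\to V\to V''$ be an exact sequence of $\alpha$-twisted bundles on $X$.
Pull it back to $\PP^1_X$, and push it out along the map $V'\to V'(1)$ given by the coordinate that vanishes at $0$.
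The resulting sequence restricts to the given one at $1$ and to the split one at $0$.
This construction commutes with direct sums and is natural in $(X,\alpha)$.
\end{construction}

\subsection{The Whitney formula}

\begin{notation}
For a presheaf of anima $Y$, let $A(Y)$ be the commutative ring $\pi_0R(Y,0)$.
For an untwisted bundle $V$ of rank $n$ on $Y$, there is a unique monic polynomial $P_V$ of degree $n$ such that $t\mapsto\ell$ induces an isomorphism
\[
	A(Y)[t]/(P_V)\simeq A(\PP(V)).
\]
It is compatible with pullback in $Y$, and $P_\Lb=t-\Lb$ for a line bundle $\Lb$.
We put $P_0=1$.
If $V'$ is a subbundle of $V$, restriction to $\PP(V')$ shows that $P_{V'}$ divides $P_V$.
\end{notation}

\begin{lemma}\label{lem:root}
Let $A(Y)\to k$ be a homomorphism to an algebraically closed field, and let $q_N\in k[t]$ be the image of $P_{\Oc^N}$.
Then $1$ is a root of $q_N$ of multiplicity at least $N/2$.
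\end{lemma}
\begin{proof}
The roots of $q_N$ are non-zero, because $\ell$ is a unit.
For $d\ge1$, the endomorphism $[x_i]\mapsto[x_i^d]$ of $\PP^{N-1}$ pulls $\ell$ back to $\ell^d$, so $q_N(t)$ divides $q_N(t^d)$.
Hence the finite set of roots of $q_N$ is stable under taking powers.
It therefore consists of roots of unity, and if it contains an element of order $m$, it contains all $\varphi(m)$ elements of that order.
Since $q_N/q_{N-1}$ is linear, the least $N$ for which order $m$ occurs shows that $\varphi(m)=1$.
Thus $q_N=(t-1)^a(t+1)^b$ with $a+b=N$.
In characteristic two we are done.
Otherwise, the fact that $q_N$ divides $q_N(t^2)=(t-1)^a(t+1)^a(t^2+1)^b$ gives $b\le a$.
\end{proof}

\begin{proposition}\label{prop:Whi}
For untwisted line bundles $\Lb_1,\dotsc,\Lb_n$ on a presheaf $Y$, we have
\[
	P_{\Lb_1\oplus\dotsb\oplus\Lb_n}=\prod_{k=1}^n(t-\Lb_k).
\]
In particular, $(\ell-1)^2=0$ in $A(Y\times\PP^1)$.
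\end{proposition}
\begin{proof}
Let $V=V'\oplus\Lb$ have rank $n$, with $\Lb$ a line bundle.
It suffices to show that $P_V=P_{V'}\cdot(t-\Lb)$.
For a line bundle $\mathcal{N}$ on a presheaf $Y'$ over $Y$, define $\epsilon(\mathcal{N})\in A(Y')$ by
\[
	P_{V'\oplus\mathcal{N}}=P_{V'}\cdot(t-\mathcal{N}-\epsilon(\mathcal{N})).
\]
This element is compatible with pullback.
Since $\mathcal{N}$ is a root of the left side,
\begin{equation}\label{eq:eps}
	P_{V'}(\mathcal{N})\,\epsilon(\mathcal{N})=0.
\end{equation}
Take $Y'=\PP(V)$, and write $\epsilon(\ell)=e(\ell)$ with $e\in A(Y)[t]$ of degree less than $n$.

We claim that the coefficients of $e$ are nilpotent.
It is enough to show that $\epsilon(\ell)$ vanishes in the artinian ring $B=A(\PP(V))\otimes_{A(Y)}k$, for every $A(Y)\to k$ as in Lemma \ref{lem:root}.
Let $z$ be the tautological line bundle on $\PP^{N-1}$.
The classes $\epsilon(\ell z)$ on $\PP(V)\times\PP^{N-1}$ give compatible elements of the rings $B[z]/(q_N(z))$.
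By Lemma \ref{lem:root}, they define an element of $B[[z-1]]$, whose constant term is $\epsilon(\ell)$.
By \eqref{eq:eps}, this element is annihilated by the polynomial $P_{V'}(\ell z)\in B[z]$, whose leading coefficient is a unit.
Such a polynomial is not a zero divisor in $B[[z-1]]$.
Indeed, a composition series of $B$ gives a finite filtration of $B[[z-1]]$ with quotients $(B/\mathfrak{m})[[z-1]]$, and the polynomial acts injectively on each of them.
This proves the claim.

Put $u=\Lb+\epsilon(\Lb)$.
By \eqref{eq:eps} for $\mathcal{N}=\ell$, the polynomial $P_{V'}e$ is divisible by $P_V=P_{V'}\cdot(t-u)$.
As $P_{V'}$ is monic, we get $e=(t-u)g$, and the coefficients of $g$ are again nilpotent.
Restricting along the section $Y=\PP(\Lb)\to\PP(V)$ gives
\[
	\epsilon(\Lb)=e(\Lb)=-\epsilon(\Lb)g(\Lb).
\]
Since $1+g(\Lb)$ is a unit, $\epsilon(\Lb)=0$.
\end{proof}

\begin{corollary}\label{cor:pow}
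For a $\gamma$-twisted bundle $V$ of rank $n$ on $Y$ and $a\ge0$, there is a class $p_a(V)\in\pi_0R(Y,a\gamma)$, compatible with pullback, such that $p_a(\bigoplus_k\Lb_k)=\sum_k\Lb_k^a$ for $\gamma$-twisted line bundles $\Lb_k$.
\end{corollary}
\begin{proof}
On $\PP(V)$ we can write uniquely $\ell^n=\sum_{i=1}^n(-1)^{i-1}\ell^{n-i}e_i$ with $e_i\in\pi_0R(Y,i\gamma)$.
Put $p_0(V)=n$.
For $a\ge1$, let $p_a(V)$ be the $a$-th Newton polynomial in the $e_i$, with the factors of each monomial taken in a fixed order.
If $V=\bigoplus_k\Lb_k$, then $\Lb_1$ trivializes $\gamma$ and identifies $\bigoplus_{i\in\Z}\pi_0R(Y,i\gamma)$ with $A(Y)[\Lb_1^{\pm1}]$.
Proposition \ref{prop:Whi}, applied to $V\otimes\Lb_1^{-1}$, then shows that the $e_i$ are the elementary symmetric functions of the $\Lb_k$.
\end{proof}

\section{The rank filtration}\label{Ran}

In this section we show that, after localization, the group completion of the monoid of vector bundles of constant rank agrees with $\Sph[\Pic]$ (Corollary \ref{cor:Ran}).
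More precisely, each layer of rank at least two in its rank filtration is annihilated by $L$.

\subsection{Linearization}

\begin{p}
A functor on the category $\Fin_*$ of finite pointed sets is \emph{reduced} if it vanishes on the point.
A reduced functor $F\colon\Fin_*\to\M$ extends uniquely to a functor on pointed anima that preserves sifted colimits.
Dually, a reduced functor $G\colon\Fin_*^{\mathrm{op}}\to\Sp$ extends to one that turns sifted colimits into limits.
We put
\[
	DF:=\colim_m\Sigma^{-m}F(S^m)\qquad D^*G:=\lim_m\Sigma^mG(S^m),
\]
so that $\map(DF,E)=D^*\map(F(-),E)$.
The functor $D$ preserves colimits and $D^*$ preserves limits.
\end{p}

\begin{lemma}\label{lem:dia}
Let $G\colon\Fin_*^{\mathrm{op}}\to\Sp$ be reduced.
Suppose that each $\pi_jG$ is a retract of a functor $I_+\mapsto H'(I_+,I_+)$, where $H'$ is a bifunctor to abelian groups that is reduced in each variable.
Then $D^*G=0$.
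\end{lemma}
\begin{proof}
The simplicial set $\Delta^m/\partial\Delta^m$ is a point in degrees less than $m$.
Hence, if a reduced functor takes $b$-truncated values on $\Fin_*$, its value on $S^m$ is $(b-m)$-truncated.
This has two consequences.
First, $D^*$ carries $b$-truncated functors to $b$-truncated spectra.
Second, $\Sigma^mH'(S^m,S^m)$ is $(-m)$-truncated, so that $D^*\pi_jG=0$ for all $j$.
It follows that $D^*\tau_{\le a}G\simeq D^*\tau_{\le b}G$ is $b$-truncated for all $b\le a$, and hence zero.
Finally, $D^*G=\lim_aD^*\tau_{\le a}G$.
\end{proof}

\subsection{Vanishing of the layers}

\begin{construction}
Let $\Vect_n$ be the presheaf on $\Cc_{/\B}$ that sends $(X,\alpha)$ to the anima of $\alpha$-twisted bundles of rank $n$.
For a finite set $I$ and $\bn\in\mathbb{N}^I$, put $|\bn|=\sum n_i$ and $\Vect_\bn=\prod_i\Vect_{n_i}$.
As a presheaf on $\Cc$, $\Vect_\bn$ classifies a twist $\gamma$ together with $\gamma$-twisted bundles $V_i$ of ranks $n_i$.

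Direct sum makes $\Vect_*:=\coprod_n\Vect_n$ a presheaf of $\Einf$-monoids on $\Cc_{/\B}$.
We thus have a reduced functor
\[
	F\colon\Fin_*\to\M\qquad F(I_+)=\Sigma^\infty(\Vect_*^I)=\bigoplus_{0\ne\bn\in\mathbb{N}^I}\Sph[\Vect_\bn,\gamma].
\]
By \cite{Se}, $DF$ is the group completion $\Vect_*^\gp$.
The summands with $|\bn|\le n$ form a subfunctor $F_{\le n}$, and we put $F_n=F_{\le n}/F_{\le n-1}$.
A pointed map $\phi\colon I_+\to J_+$ acts on the $\bn$-summand of $F_n(I_+)$ as follows.
It acts by zero if it sends some $i$ with $n_i>0$ to the base point.
Otherwise it takes direct sums along the fibers of $\phi$.
\end{construction}

\begin{lemma}\label{lem:spl}
Let $\bn$ be obtained from $\bmm\in\mathbb{N}^I$ by adding $1$ to the $i$-th entry.
Let $q\colon\Vect_{1,\bmm}\to\Vect_\bn$ be the map that adds the line bundle $\Lb$ to the $i$-th bundle.
Then, for pbf-local $E$, the map
\[
	\sum_a\Lb^aq^*\colon\bigoplus_{a=0}^{n_i-1}E(\Vect_\bn,(1-a)\gamma)\to E(\Vect_{1,\bmm},\gamma)
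\]
is an equivalence.
In particular, $q^*$ is injective on $\pi_*E(\Vect_\bn,\gamma)$.
\end{lemma}
\begin{proof}
The map $q$ lifts to a map $\Vect_{1,\bmm}\to\PP(V_i)$ that pulls $\ell$ back to $\Lb$.
This lift has the retraction $(\ell\subset V_i)\mapsto(\ell,V_i/\ell)$.
By Construction \ref{cons:spl}, the other composite is $\PP^1$-homotopic to the identity over $\B$.
We conclude by Lemma \ref{lem:hom} (i) and Lemma \ref{lem:mon}.
\end{proof}

\begin{proposition}\label{prop:Ran}
For $n\ge2$, we have $LDF_n=0$.
\end{proposition}
\begin{proof}
Let $E$ be pbf-local and $j\in\Z$.
We verify the hypothesis of Lemma \ref{lem:dia} for
\[
	H(I_+):=\pi_j\map(F_n(I_+),E)=\bigoplus_{|\bn|=n}\pi_jE(\Vect_\bn,\gamma).
\]
The bifunctor will be
\[
	H'(I_+,J_+):=\bigoplus_{i\in I}\ \bigoplus_{\bmm\in\mathbb{N}^J,\,|\bmm|=n-1}\pi_jE(\Vect_{1,\bmm},\gamma),
\]
with the functoriality of $F_1$ in the first variable and that of $F_{n-1}$ in the second.
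It is reduced in each variable because $n\ge2$.

We first embed both in simpler functors.
Put $T=\pi_jE(\Vect_{1,\dotsc,1},\gamma)$, with $n$ entries, and write its elements as functions $f(\Lb_1,\dotsc,\Lb_n)$ of $\gamma$-twisted line bundles.
For $f\in H(I_+)$ and $\bi=(i_1,\dotsc,i_n)\in I^n$, let $f_\bi\in T$ be the value of $f$ on the bundles
\begin{equation}\label{eq:V}
	V_i=\bigoplus_{k:\,i_k=i}\Lb_k\qquad(i\in I).
\end{equation}
By repeated use of Lemma \ref{lem:spl}, $f\mapsto(f_\bi)$ is an injection $H(I_+)\subset T^{I^n}$.
In the same way, $H'(I_+,J_+)\subset T^{I\times J^{n-1}}$.
These inclusions are natural if pointed maps act on the right sides by substitution of indices, an entry being zero when one of its indices is the base point.
Pullback along the maps $q$ shows that $H(I_+)\subset H'(I_+,I_+)$.

Next we define derivatives.
By the projective bundle formula for $\Vect_{1,\dotsc,1}\times\PP^1$, there are endomorphisms $\partial_1,\dotsc,\partial_n$ of $T$ such that
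\[
	f(\Lb_1,\dotsc,\ell\Lb_k,\dotsc,\Lb_n)=f+(\ell-1)\partial_kf.
\]
Over $(\PP^1)^n$, expand $f(\ell_1\Lb_1,\dotsc,\ell_n\Lb_n)$ in the square-free monomials in the $\ell_k-1$.
The constant coefficient is $f$ and the linear coefficients are the $\partial_kf$.
Now restrict to the diagonal $\PP^1$, where $(\ell-1)^2=0$ by Proposition \ref{prop:Whi}.
We obtain
\[
	f(\ell\Lb_1,\dotsc,\ell\Lb_n)=f+(\ell-1)\sum_k\partial_kf.
\]
The untwisted line bundle $\ell$ is an automorphism of the twist $\gamma$, and $f$ is natural in the twist.
So the left side equals $\ell f$, and we get Euler's identity
\begin{equation}\label{eq:Eul}
	\sum_k\partial_kf=f.
\end{equation}
The formula for $\partial_1$ also makes sense on $\pi_jE(\Vect_{1,\bmm},\gamma)$.
Hence $\partial_1$, applied entrywise, is a natural endomorphism of $H'$.

Finally we define a trace.
Let $c_k$ be the operation that moves the $k$-th entry of an $n$-tuple to the front.
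Define a natural endomorphism $\tau$ of $T^{I^n}$ by
\[
	(\tau g)_\bi(\Lb_1,\dotsc,\Lb_n)=\sum_{k=1}^ng_{c_k\bi}(c_k(\Lb_1,\dotsc,\Lb_n)).
\]
We claim that $\tau$ carries $H'(I_+,I_+)$ into $H(I_+)$.
Let $g$ lie in the summand indexed by $(i,\bmm)$, and write $g=\sum_a\Lb^aq^*g_a$ as in Lemma \ref{lem:spl}.
Then $(\tau g)_\bi$ vanishes unless the bundles \eqref{eq:V} have ranks $\bn$.
In that case it equals
\[
	\sum_a\Bigl(\sum_{k:\,i_k=i}\Lb_k^a\Bigr)\,g_a\bigl((V_{i'})_{i'\in I}\bigr).
\]
By Corollary \ref{cor:pow}, $\tau g$ is therefore the element $\sum_ap_a(V_i)g_a$ of $\pi_jE(\Vect_\bn,\gamma)$.
This proves the claim.

An element $f\in H(I_+)$ satisfies $f_{c_k\bi}(c_k(\Lb_1,\dotsc,\Lb_n))=f_\bi(\Lb_1,\dotsc,\Lb_n)$, since both sides are its value on \eqref{eq:V}.
Hence $(\tau\partial_1f)_\bi=\sum_k\partial_kf_\bi=f_\bi$ by \eqref{eq:Eul}.
So $\tau\partial_1$ is a natural retraction of the inclusion $H(I_+)\subset H'(I_+,I_+)$.
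Lemma \ref{lem:dia} now gives $\map(DF_n,E)=0$.
\end{proof}

\begin{corollary}\label{cor:Ran}
The map $\Sph[\Pic]\to\Vect_*^\gp$ is an $L$-equivalence.
\end{corollary}
\begin{proof}
We have $F_{\le1}(I_+)=I_+\otimes\Sph[\Pic]$, so this is the map $DF_{\le1}\to DF=\colim_nDF_{\le n}$.
Apply Proposition \ref{prop:Ran}.
\end{proof}

\section{Universality of $K$-theory}\label{Uni}

Let $K(X,\alpha)$ be the connective $K$-theory of the exact $\infty$-category of $\alpha$-twisted vector bundles on $X$.
Tensor product makes $K$ an $\Einf$-algebra in $\M$.
We check that $K$ is pbf-local, prove that its unit is an $L$-equivalence, and then discuss consequences and sharpness.

\subsection{Quillen's theorem}

For classical schemes and $\alpha=0$, the next proposition is \cite[\S8, Theorems 2.1 and 4.1]{Qu}.
We include the proof, following Quillen and Beilinson \cite{Be}, to cover derived schemes and twists.
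It uses only the additivity theorem, which holds in this generality by \cite{Ba}.

\begin{proposition}\label{prop:Qui}
The object $K\in\M$ is pbf-local.
\end{proposition}
\begin{proof}
Let $\pi\colon\PP(V)\to X$ be as in Definition \ref{def:pbf}, and let $\pi_*$ be the derived pushforward.
Let $\Pc_m$ consist of the $\alpha$-twisted bundles $F$ on $\PP(V)$ such that, for all $k\ge m$, $F(k)$ has no higher cohomology on the geometric fibers of $\pi$.
For such $F$ and $k$, $\pi_*F(k)$ is a twisted vector bundle.
The category $\Pc_m$ is closed under extensions and under cokernels of admissible monomorphisms.
Every bundle lies in some $\Pc_m$, because fiberwise Castelnuovo--Mumford $m$-regularity is an open condition and $X$ is quasi-compact.

Put $\mathcal{T}=V(1)/\Oc$ and consider the exact sequences
\[
	F\otimes\Lambda^{i-1}\mathcal{T}\to F(i)\otimes\Lambda^iV\to F\otimes\Lambda^i\mathcal{T}\qquad(1\le i\le n).
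\]
If $F\in\Pc_m$, then all terms lie in $\Pc_m$ and the middle terms lie in $\Pc_{m-1}$.
By additivity, the alternating sum of the middle terms is inverse to $K(\Pc_{m-1})\to K(\Pc_m)$.
Hence $K(\Pc_m)\simeq K(\PP(V),\alpha)$ for all $m\in\Z$.

The functors $W\mapsto\ell^i\otimes\pi^*W$ for $0\le i<n$ take values in $\Pc_0$.
The composite of the $i$-th one with $F\mapsto\pi_*F(k)$ is zero for $0\le k<i$ and the identity for $k=i$.
So \eqref{eq:pbf} is injective on homotopy groups.

For surjectivity, let $F\in\Pc_{-n}$ and put $T_iF=\pi_*(F\otimes\Lambda^i(V/\ell)^\vee)$.
This is a vector bundle, because $\Lambda^i(V/\ell)^\vee$ has a left resolution by the bundles $\Lambda^{i+k}V^\vee(-k)$ with $1\le k\le n-i$.
The Koszul resolution of the diagonal of $\PP(V)$ gives cofiber sequences of perfect complexes
\[
	Z_i\to\ell^i\otimes\pi^*T_iF\to Z_{i-1}\qquad(0\le i<n),
\]
with $Z_{-1}=F$ and $Z_{n-1}=0$, whose terms are exact functors of $F$.
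The $Z_i$ are connective by descending induction, and hence vector bundles by ascending induction.
By additivity, the inclusion of $\Pc_{-n}$ induces the map $\sum_i(-1)^i\ell^i\pi^*T_i$ on $K$-theory, and this factors through \eqref{eq:pbf}.
\end{proof}

\subsection{The main theorem}

The following is Theorem \ref{thm1} in the untwisted case and Theorem \ref{thm2} in the twisted case.

\begin{theorem}\label{thm:Uni}
The unit induces an equivalence $L\Sph[\Pic]\xrightarrow{\sim}K$ of $\Einf$-algebras in $\M$.
\end{theorem}
\begin{proof}
Let $K^\oplus(X,\alpha)$ be the group completion of the anima of all $\alpha$-twisted bundles on $X$.
The unit factors as
\[
	\Sph[\Pic]\to\Vect_*^\gp\to K^\oplus\to K.
\]
By Corollary \ref{cor:Ran} and Proposition \ref{prop:Qui}, it remains to show that the last two maps are $L$-equivalences.

Let $Q$ be the cofiber of $\Vect_*^\gp\to K^\oplus$, and let $X\in\Cc$ be non-empty.
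Every $\alpha$-twisted bundle $V$ on $X$ is a summand of one of constant rank.
Indeed, the rank of $V$ takes finitely many values.
We can add suitable numbers of copies of $V$ where the rank is positive, and copies of a twisted bundle of constant positive rank where it is zero.
By the group completion theorem, $\Vect_*^\gp(X,\alpha)\to K^\oplus(X,\alpha)$ is thus the inclusion of the components of constant rank.
So $Q(X,\alpha)$ is discrete, and equals the image of the rank map in $H^0(X,\Z)/\Z$.
Consequently, restriction to a point gives an equivalence $Q(\PP^1_X,\alpha)\simeq Q(X,\alpha)$.
This also holds, trivially, for empty $X$.
Hence $1-\ell\colon Q\otimes\PP^1_+\to Q$ is null, and $LQ=0$ by Lemma \ref{lem:hom} (ii).

Let $\mathcal{S}_m$ be the presheaf of anima of flags $V_1\subset\dotsb\subset V_m$ of twisted bundles, so that $\mathcal{S}_\bullet$ is Waldhausen's construction.
It is a simplicial $\Einf$-monoid under direct sum.
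Its realization is connected, hence group complete.
Therefore $\Sigma K\simeq|\mathcal{S}_\bullet^\gp|$, and $\Sigma K^\oplus\to\Sigma K$ is the inclusion of the $1$-skeleton.
The map
\[
	\mathcal{S}_m\to\mathcal{S}_{m-1}\times\mathcal{S}_1\qquad V_\bullet\mapsto(V_1\subset\dotsb\subset V_{m-1},\ V_m/V_{m-1})
\]
has a section given by direct sum.
Apply Construction \ref{cons:spl} to $V_{m-1}\subset V_m$, and equip $V_{m-1}(1)$ with the flag of the $V_i(1)$.
This gives a $\PP^1$-homotopy, through maps of $\Einf$-monoids, between the other composite and the identity.
By Lemma \ref{lem:hom} (i), $L\mathcal{S}_\bullet^\gp$ satisfies the Segal condition.
It is thus a monoid object in a stable $\infty$-category, so its realization is the suspension of $L\mathcal{S}_1^\gp=LK^\oplus$.
Hence $LK^\oplus\simeq LK$.
\end{proof}

\subsection{Complements}

In this subsection we are in the untwisted case.
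We begin by recovering \cite[Theorem 5.3.3]{AI}.

\begin{corollary}[Annala--Iwasa]\label{cor:AI}
Let $\Cc$ consist of the qcqs smooth schemes over a qcqs derived scheme $S$.
The localization of $\Sph[\Pic]$ with respect to Zariski descent and the projective bundle formula for trivial bundles is non-connective $K$-theory $K^\Bass$.
\end{corollary}
\begin{proof}
A Zariski sheaf that satisfies the formula for trivial bundles is pbf-local, and $K^\Bass$ is such a sheaf \cite{TT,Kh}.
The map $K\to\tau_{\ge0}K^\Bass$ is an equivalence on affine schemes.
By Theorem \ref{thm:Uni}, it remains to show that the localization annihilates $\tau_{<0}K^\Bass$.
This is built by shifts, extensions and a filtered colimit from presheaves $Q$ of discrete modules.
Let $C=\A^1\sqcup_{\mathbb{G}_m}\A^1$ be the pushout in presheaves.
The map $1-\ell\colon Q\to Q(-\times C)$ is null, since the target is $0$-truncated and its $\pi_0$ embeds into $Q(-\times\A^1)^{\oplus2}$.
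As $C\to\PP^1$ is a Zariski equivalence, Lemma \ref{lem:hom} (ii) shows that $Q$ is annihilated.
\end{proof}

\begin{corollary}\label{cor:tower}
Let $\Cc$ consist of the iterated projective bundles over a quasi-compact derived scheme $S$.
Then $E\mapsto E(S)$ is an equivalence from pbf-local $\Sph[\Pic]$-modules to $\Mod_{K(S)}(\Sp)$.
\end{corollary}
\begin{proof}
Pbf-local modules are closed under colimits in $\M$, and evaluation at $S$ is conservative on them.
So the unit $K$ is a compact generator, with endomorphism ring $K(S)$.
Apply \cite[7.1.2.7]{HA}.
\end{proof}

The projective bundle formula involves no subtraction, so it makes sense for presheaves of $\Einf$-monoids with an action of $\Pic$.

\begin{corollary}\label{cor:monoid}
A presheaf $N$ of $\Einf$-monoids with an action of $\Pic$ that satisfies the projective bundle formula is grouplike.
Hence $\Omega^\infty K$ is the free such presheaf on one generator.
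\end{corollary}
\begin{proof}
Let $\bar N$ be the quotient of $\pi_0N$ by its invertible elements.
It satisfies the projective bundle formula, and in it $a+b=0$ implies $a=b=0$.
Let $x\in\bar N(X)$, and write $\ell^{-1}x=\sum_{i<n}\ell^ic_i$ on $\PP^{n-1}_X$.
Multiply by $\ell$, expand $\ell^nc_{n-1}$, and compare coefficients.
This gives $c_i=0$ for $i<n-1$, and restriction to a point gives $c_{n-1}=x$.
Thus $\ell^nx=x$ on $\PP^{n-1}_X$.
The cases $n=2,3$ together give $\ell x=x$ on $\PP^1_X$, so $x=0$.
Hence $N$ is a pbf-local presheaf of connective spectra, and Theorem \ref{thm:Uni} applies.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\Cc$ consist of the smooth quasi-projective $\Z$-schemes, and let $r\ge1$.
Then $K$ is not the localization of $\Sph[\Pic]$ with respect to the projective bundle formula for any class of direct sums of bundles of rank at most $r$.
\end{proposition}
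\begin{proof}
Let $B(X)\subset H^{2*}(X(\mathbb{C});\mathbb{Q})$ be the subring generated in degrees at most $2r$.
Let $K'\subset K$ consist of the components whose Chern character lies in $B(X)$.
It is an $\Sph[\Pic]$-submodule containing the unit.

Suppose that $V$ has rank $n$ and is a direct sum of bundles of rank at most $r$.
Then its Chern classes lie in $B(X)$, so $B(\PP(V))=B(X)[c_1(\ell)]$ is free of rank $n$ over $B(X)$.
This algebra is also generated by $\mathrm{ch}(\ell)$.
Hence the $\mathrm{ch}(\ell)^i$ with $0\le i<n$ form a basis of it, and likewise a basis of the even cohomology of $\PP(V)$ over that of $X$.
It follows that $K'$ satisfies the formula for $V$.

If $K$ were the localization, then $K'\to K$ would have a section.
But the tautological bundle on the grassmannian of $(r+1)$-planes in $\Oc^{2r+2}$ does not lie in $K'$, because its top Chern class is indecomposable.
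\end{proof}

\section{Free modules and additive invariants}\label{Fre}

In this section we prove Theorem \ref{thm3}.
Taking graphs gives a map $K\otimes X_+\to K^X$.
We invert it by embedding $X$ in a projective scheme $P$, restricting a correspondence to a variable point of $P$, and integrating over that point.

\subsection{$K$-theory of correspondences}

\begin{p}[Setting]
We are in the untwisted case, with $S$ and $\Cc$ as in case (a) or (b) of Theorem \ref{thm3}.
Products are taken over $S$.
On $\Cc$, $K$ agrees with the connective $K$-theory of perfect complexes \cite[3.9, 3.10]{TT}.

We call a module \emph{admissible} if it satisfies the hypotheses of Theorem \ref{thm3}, and write $L'$ for the localization onto admissible modules.
It is symmetric monoidal, because blowup squares and Nisnevich coverings are stable under products.
Admissible modules carry blowup squares in $\Cc$ to cartesian squares also in case (b).
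Indeed, they satisfy elementary blowup excision by \cite[Lemma 3.3.5 and \S5.2]{AI}, and for Nisnevich sheaves of spectra this implies smooth blowup excision \cite[Proposition 2.2]{AHI}.
In case (b), $L'$ inverts every map that is an equivalence on henselian stalks, since Nisnevich sheaves on noetherian schemes of finite dimension are hypercomplete \cite[\S3]{CM}.

Put $h(X):=L'(K\otimes X_+)$.
By Theorem \ref{thm:Uni}, an admissible module $E$ is a $K$-module, and $\map(h(X),E)=E(X)$.
Let $\iota\in\pi_0h(X)(X)$ be the tautological class.
We write $E(Y,Y')$ for the fiber of $E(Y)\to E(Y')$.
A subscheme that does not belong to $\Cc$ stands for the presheaf it represents.
\end{p}

\begin{lemma}\label{lem:ker}
For $X,Y\in\Cc$, the $\infty$-category $\Fun_S(\Perf(X),\Perf(Y))$ is equivalent to the full subcategory $\D^X(Y)\subset\Perf(X\times Y)$ of complexes whose support is proper over $Y$.
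Precomposition with a pullback $f^*$ corresponds to the pushforward $f_*$.
\end{lemma}
\begin{proof}
By \cite{BFN}, linear colimit-preserving functors $\Phi$ between the categories of quasi-coherent complexes correspond to quasi-coherent kernels $a$ on $X\times Y$, with the stated functoriality.
A perfect kernel with support proper over $Y$ preserves perfect complexes, since $X$ is flat over $S$.
Conversely, suppose that $\Phi$ preserves perfect complexes.
Then $a=(\id\otimes\Phi)(\Oc_\Delta)$ is perfect, because $X$ is smooth and separated.
Choose an immersion $j\colon X\to\PP^n$ that is closed in an open subscheme $U$.
Applying the same argument to $\Phi j^*$, we see that $j_*a$ is perfect.
It is annihilated by tensoring with a perfect complex on $\PP^n$ whose support is $\PP^n-U$.
So its support lies in $U\times Y$, and hence equals that of $a$.
The support of $a$ is therefore closed in $\PP^n\times Y$.
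\end{proof}

\begin{construction}\label{cons:theta}
For $x\colon Y\to X$, let $\Gamma_x\colon Y\to X\times Y$ be the graph.
We have $(K\otimes X_+)(Y)=\bigoplus_xK(Y)$, and we define a $K$-linear map, natural in $X$, by
\[
	\theta_X\colon K\otimes X_+\to K^X\qquad(b,x)\mapsto\Gamma_{x*}b.
\]
The equivalence in Theorem \ref{thm3} says that $\theta_X$ is an $L'$-equivalence.

If $P\in\Cc$ is projective, then $K^P=K(P\times-)$ is a $K$-algebra.
A \emph{fundamental class} of $P$ is an element $[P]\in\pi_0h(P)(S)$ that $\theta_P$ carries to the unit of $L'K^P$.
An immersion $j\colon X\to P$ makes $K^X$ a $K^P$-module.
Composing the action with $\theta_P$ gives
\[
	\nu\colon K^X\otimes P_+\to K^X\qquad(a,x)\mapsto a\otimes j^*\Gamma_{x*}\Oc.
\]
For a fundamental class $[P]$ we then have, naturally in open subschemes of $X$,
\begin{equation}\label{eq:nu}
	L'\nu\circ(\id\otimes[P])\simeq\id_{L'K^X}.
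\end{equation}
\end{construction}

\subsection{Consequences of the blowup formula}\label{Blo}

\begin{notation}\label{not:def}
Let $Z\subset Y$ be a closed immersion in $\Cc$.
Let $\tilde Y$ be the blowup of $Y\times\PP^1$ along $Z\times0$, with exceptional divisor $T$, and let $B\subset\tilde Y$ be the blowup of $Y\times0$ along $Z\times 0$.
The strict transform $Z\times\PP^1\subset\tilde Y$ is disjoint from $B$.
It meets $T$ transversally, in the zero section $s\colon Z\to T$.
\end{notation}

\begin{lemma}\label{lem:key}
Let $E$ be admissible, and let $a\in\pi_0E(Y)$ restrict to zero on $Z$.
Then $a\cdot[\Oc_Z]=0$ in $\pi_0E(Y,Y-Z)$.
\end{lemma}
\begin{proof}
Put $U=Y-Z$ and lift $a$ to $E(Y,Z)$.
Its pullback to $E(\tilde Y,T)$, multiplied by the class of $\Oc_{Z\times\PP^1}$ in $K(\tilde Y,U\times\PP^1)$, is a class $c$ in
\[
	E(\tilde Y,\,T\sqcup(U\times\PP^1))\simeq E(Y\times\PP^1,\,(Z\times0)\sqcup(U\times\PP^1)).
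\]
The restriction of $c$ over $0$ lies in $E(Y,Z\sqcup U)\simeq E(B,(B\cap T)\sqcup U)$.
It vanishes, because $\Oc_{Z\times\PP^1}$ is zero on $B$.
The image of $c$ in $E(Y\times\PP^1,U\times\PP^1)$ therefore restricts to zero over $0$, and to $a\cdot[\Oc_Z]$ over $1$.
These two restrictions agree by Lemma \ref{lem:hom} (i).
\end{proof}

\begin{lemma}\label{lem:fun}
Projective spaces have fundamental classes.
In case (a), so does every connected $Z\in\Cc$.
\end{lemma}
\begin{proof}
Let $Y=\PP^n$.
By Beilinson's decomposition and additivity, evaluating functors on $\ell^0,\dotsc,\ell^n$ gives an equivalence $K^Y\simeq K^{\oplus n+1}$.
Its composite with $\theta_Y$ is the $L$-equivalence $(1,\ell,\dotsc,\ell^n)$.
So $\theta_Y$ is an $L'$-equivalence, and $[Y]$ exists.

In case (a), each $K^X$ is admissible by the blowup formula for $K$-theory \cite{Kh}.
Embed $Z$ in $Y=\PP^n$ with positive codimension, and use Notation \ref{not:def}.
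Put $h_0=h(B)\sqcup_{h(B\cap T)}h(T)$.
The two blowup squares give
\[
	h(\tilde Y)/h_0\simeq h(Y\times\PP^1)/h(Y\times0).
\]
By Lemma \ref{lem:hom} (i), the image of $[Y]$ under $Y\times1\to\tilde Y$ vanishes in this quotient, so it comes from $h_0$.
The map $h(B\cap T)\to h(T)$ has a retraction by the projective bundle formula.
Hence this image is the sum of the images of some $u\in\pi_0h(B)(S)$ and $v\in\pi_0h(T)(S)$.
Apply $\theta$, and restrict the resulting equation in $K_0(\tilde Y)$ to $Z\times\PP^1$.
We get
\[
	1-\ell=(1-\ell)\cdot s^*\theta_T(v),
\]
and thus $s^*\theta_T(v)=1$.

Let $\pi\colon T\to Z$ be the projection, and let $\psi\colon h(T)\to h(Z)$ be the map classified by $\pi^*\iota\cdot[s_*\Oc_Z]$.
Both $\theta_Z\psi$ and $s^*\theta_T$ are classified by the class of the graph of $s$ in $K_0(Z\times T)$.
So $\psi(v)$ is a fundamental class.
\end{proof}

\subsection{Free modules}

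\begin{proposition}\label{prop:ret}
Let $P\in\Cc$ be projective with a fundamental class, and let $j\colon X\to P$ be an immersion in $\Cc$.
Let $e\colon W\to P$ be an \'etale map in $\Cc$ such that $W\times_PX\to X$ is an isomorphism, and suppose that the resulting immersion $i\colon X\to W$ has a retraction $r$.
In case (a), suppose that $X=W=P$.
Then $\theta_X$ is an $L'$-equivalence.
\end{proposition}
\begin{proof}
For $P'\in\{P,W\}$, define a $K$-module $G^{P'}$ by
\[
	G^{P'}(Y)=\bigoplus_{x\colon Y\to P'}K\bigl(\{b\in\Perf(Y):\operatorname{supp}b\subset x^{-1}(X)\}\bigr).
\]
Consider the maps
\[
	K^X\otimes P_+\xrightarrow{\rho_0}G^P\xleftarrow{\ e\ }G^W\xrightarrow{\ r\ }K\otimes X_+,
\]
where $\rho_0(a,x)=(\Gamma_x^*j_*a,x)$ and the other two compose $x$ with $e$ and $r$.
The middle map is an $L'$-equivalence.
In case (a) it is the identity.
In case (b), consider the henselian stalks at a point $y\in Y$.
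A germ $x$ with $x(y)\notin X$ contributes zero, because supports are closed.
A germ of a map to $P$ with $x(y)\in X$ lifts uniquely to $W$, and the two summands are the same.
We thus obtain maps
\[
	\rho\colon L'(K^X\otimes P_+)\to h(X)\qquad\sigma:=\rho\circ(\id\otimes[P])\colon L'K^X\to h(X).
\]
We show that $\sigma$ is inverse to $\theta_X$.

By \'etale excision \cite[2.6.3]{TT}, $e_*\colon\D^W(Y)\to\D^P(Y)$ is an equivalence on the subcategories of complexes supported in $X\times Y$.
So we can define
\[
	\bar\theta\colon G^P\to K^X\qquad(b,x)\mapsto r_*e_*^{-1}\Gamma_{x*}b.
\]
On $G^W$ we have $\bar\theta e\simeq\theta_Xr$.
The projection formula gives equivalences, compatible with base change in $Y$,
\[
	\Gamma_{x*}\Gamma_x^*j_*a\simeq j_*a\otimes\Gamma_{x*}\Oc\simeq j_*(a\otimes j^*\Gamma_{x*}\Oc).
\]
Since $r_*e_*^{-1}j_*=r_*i_*=\id$, we get $\bar\theta\rho_0\simeq\nu$.
Hence $\theta_X\rho\simeq L'\nu$, and $\theta_X\sigma\simeq\id$ by \eqref{eq:nu}.

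For the other composite, put $E=h(X)$, and let $\Gamma\subset X\times P$ be the graph of $j$.
The map $\rho\circ(\theta_X\otimes\id)$ is classified by a class $c\in\pi_0E(X\times P)$, namely the image of $(\Oc_\Gamma,\mathrm{pr}_2)\in G^P(X\times P)$.
As $\Oc_\Gamma$ vanishes off $\Gamma$, the class $c$ has a canonical lift to
\[
	E(X\times P,\,X\times P-\Gamma)\simeq E(X\times W,\,X\times W-\Gamma).
\]
On the right side, the lift is $(r\circ\mathrm{pr}_2)^*\iota\cdot[\Oc_\Gamma]$.
The maps $r\circ\mathrm{pr}_2$ and $\mathrm{pr}_1$ agree on $\Gamma$.
By Lemma \ref{lem:key}, the lift therefore equals $\mathrm{pr}_1^*\iota\cdot[\Oc_\Gamma]$, and so $c=\mathrm{pr}_1^*\iota\cdot[\Oc_\Gamma]$.
It follows that $\sigma\theta_X(\iota)$ is the product of $\iota$ with the evaluation of $[\Oc_\Gamma]$ on $[P]$.
Now $\theta_P$ is classified by $\Oc_\Delta$, and $\Oc_\Gamma=(j\times\id)^*\Oc_\Delta$.
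So this evaluation is $j^*\theta_P[P]=1$, and $\sigma\theta_X\simeq\id$.
\end{proof}

\begin{theorem}\label{thm:Fre}
For every $X\in\Cc$, the map $\theta_X\colon K\otimes X_+\to K^X$ is an $L'$-equivalence.
\end{theorem}
\begin{proof}
In case (a), both $h(X)$ and $K^X$ carry disjoint unions to direct sums.
For $h$, this is the blowup formula for a union of components.
So Lemma \ref{lem:fun} and Proposition \ref{prop:ret} finish the proof.

In case (b), suppose first that $X$ is affine, and choose a closed immersion $X\subset\A^n\subset P=\PP^n$.
A splitting of the normal sequence gives a map from the normal bundle of $X$ to $\A^n$ that is \'etale along the zero section.
Take its \'etale locus, and remove the part of the preimage of $X$ that is complementary to the zero section.
This gives $W$ as in Proposition \ref{prop:ret}, with $r$ the bundle projection.

In general, we use induction on the number of affine open subschemes needed to cover $X$.
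It suffices to show that, for an open covering $X=X_1\cup X_2$, the functor $X'\mapsto L'K^{X'}$ carries the square formed by $X_1\cap X_2$, $X_1$, $X_2$, $X$ to a cocartesian square.
Choose an immersion $X\to P=\PP^n$.
For $X'\subset X$ open, identify $\D^{X'}(Y)$ with the full subcategory of $\D^X(Y)$ of complexes supported in $X'\times Y$, and put
\[
	N^{X'}(Y)=\bigoplus_{x\colon Y\to P}K\bigl(\{a\in\D^{X'}(Y):\operatorname{supp}a\subset\Gamma_x(Y)\}\bigr).
\]
The map $\nu$ factors as $K^{X'}\otimes P_+\to N^{X'}\to K^{X'}$, naturally in $X'$.
By \eqref{eq:nu}, the square of the $L'K^{X'}$ is a retract of the square of the $L'N^{X'}$.
Consider the henselian stalk of $N^{X'}$ at $y\in Y$.
A germ $x$ with $x(y)\notin X'$ contributes zero, because the supports have closed image in $Y$.
A germ with $x(y)\in X'$ contributes the same summand as it does to $N^X$, because $x^{-1}(X')=x^{-1}(X)$ near $y$.
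So the square of the $N^{X'}$ is cocartesian on stalks, and the proof is complete.
\end{proof}

The next corollary completes the proof of Theorem \ref{thm3}.

\begin{corollary}\label{cor:add}
Let $E$ be admissible.
Then
\[
	\tilde E(\mathcal{A}):=\map_{\Sph[\Pic]}\bigl(K(\Fun_S(\mathcal{A},\Perf(-))),E\bigr)
\]
is an additive invariant, and $\tilde E(\Perf(-))\simeq E$ as $\Sph[\Pic]$-modules.
In particular, a $\Perf(S)$-linear equivalence $\Perf(X)\simeq\Perf(X')$ induces an equivalence $E(X)\simeq E(X')$.
\end{corollary}
\begin{proof}
A semiorthogonal decomposition of $\mathcal{A}$ exhibits its identity functor as an extension of the two projections.
By additivity, $K(\Fun_S(\mathcal{A},-))$ is the direct sum of the corresponding presheaves for the two components.
So $\tilde E$ is additive.
The map $\Sph[\Pic]\otimes X_+\to K^X$ sends $(\Lb,x)$ to the functor $\Lb\otimes x^*$.
It is induced by the functor $(X,\alpha)\mapsto\Perf(X,\alpha)$ on $\Cc_{/\B}$, and is therefore natural on $\Cc_{/\B}$.
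By Theorems \ref{thm:Uni} and \ref{thm:Fre}, it induces the desired equivalence.
\end{proof}

\end{document}
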